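\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Car}{\mathrm{Car}}

\title{Directed cycles in tournaments via medians and zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many directed cycles of a given length can a tournament have? For lengths divisible by $4$, Fang and Huang recently proved the conjecture of Bartley and Day that the carousel tournament is asymptotically extremal. We give a short, self-contained proof of their theorem. Repeatedly removing a median from a list of numbers yields an inequality for skew-symmetric matrices. Iterating it bounds every entry of a matrix power by a count of zigzag sequences, and this count gives the sharp constant.
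\end{abstract}

\section{Introduction}

Many questions in extremal graph theory ask whether a random construction optimizes a subgraph count. The best known is Sidorenko's conjecture \cite{Sid}, which predicts that, at a given edge density, random graphs have asymptotically the fewest copies of each bipartite graph. For tournaments, that is, orientations of complete graphs, randomness often gives the most copies instead. Sah, Sawhney and Zhao \cite{SSZ} proved this for directed paths, and other oriented paths and trees are studied in \cite{CCN, CL, HMNTW}.

For directed cycles the answer depends on the length $\ell$ modulo $4$. A uniformly random tournament on $n$ vertices has on average $R(n,\ell)=\frac{(\ell-1)!}{2^\ell}\binom n\ell$ directed $\ell$-cycles. Write $C(n,\ell)$ for the largest number that an $n$-vertex tournament can have, and put $c(\ell)=\lim_{n\to\infty}C(n,\ell)/R(n,\ell)$. The values $c(3)=1$, $c(4)=4/3$ and $c(5)=1$ are due, respectively, to Kendall and Babington Smith \cite{KS}, to Colombo \cite{Col} and Beineke and Harary \cite{BH}, and to Komarov and Mackey \cite{KM}. The value $4/3$ comes from the \emph{carousel tournament} $\Car_n$. When $n=2h+1$, its vertex set is $\mathbb Z/n\mathbb Z$ and each vertex $v$ sends edges to $v+1,\dots,v+h$. When $n$ is even, it is $\Car_{n+1}$ minus a vertex.

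Bartley \cite{Bar} and Day \cite{Day} conjectured that $c(\ell)=1$ unless $4\mid\ell$, and that the carousel is asymptotically extremal when $4\mid \ell$. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} settled the first statement and the case $\ell=8$ of the second. Fang and Huang \cite{FH} then proved the second in full. Our purpose is to give a simpler proof of their result. Throughout, let
\[
\tau_\ell=2\sum_{j=1}^\infty\left(\frac{2}{(2j-1)\pi}\right)^{\ell}.
\]

\begin{theorem}[Fang and Huang]\label{thm_main}
For each fixed integer $k\ge1$, as $n\to\infty$,
\[
C(n,4k)=\bigl(1+\tau_{4k}+o(1)\bigr)\frac{(4k-1)!}{2^{4k}}\binom{n}{4k},
\]
and the number of directed $4k$-cycles in $\Car_n$ satisfies the same formula. In particular, $c(4k)=1+\tau_{4k}$.
\end{theorem}

As in \cite{FH, GKLV}, cycles are counted by the trace of a power of $A+J$, where $A$ is the signed adjacency matrix of the tournament and $J$ is the all-one matrix. We use two estimates. The first, which is essentially \cite[Theorem 1.3]{FH}, removes $J$.

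\begin{theorem}\label{thm_split}
If $A$ is a skew-symmetric $n\times n$ matrix with entries in $[-1,1]$, then for every integer $k\ge 1$,
\[
\Tr[(A+J)^{4k}]\le n^{4k}+\Tr[A^{4k}].
\]
\end{theorem}

The second replaces the remaining signed sum by a count. Write $[n]=\{1,\dots,n\}$. Call $(t_1,\dots,t_m)\in[n]^m$ a \emph{zigzag} if $t_j+t_{j+1}>n$ for all $j<m$, and let $Z_m(n)$ be the number of zigzags in $[n]^m$.

\begin{theorem}\label{thm_zigzag}
If $A$ is a skew-symmetric $n\times n$ matrix with entries in $[-1,1]$, then for every integer $m\ge1$, each entry of $A^{m+1}$ has absolute value at most $Z_m(n)$.
\end{theorem}

The division into two steps is taken from Fang and Huang. So is the idea of following the sums of the largest coordinates of a vector under multiplication by $A$; majorization was used earlier in \cite{GKLV} to bound the spectral radius. Our Lemma \ref{lem_median} is a slight relaxation of \cite[Lemma 3.3]{FH}, and the main simplification is that the relaxed inequality has a direct proof by medians and can be substituted into itself. We therefore need no auxiliary sign matrix, no lemma on preservation of majorization, no Karamata inequality, and no comparison with the transitive tournament. (That comparison gives in \cite{FH} the exact maximum of $\Tr[A^{4k}]$ for each $n$, which Theorem \ref{thm_main} does not require and we do not reprove.) For Theorem \ref{thm_split}, one scalar convexity inequality replaces the analysis of the blocks of the real Schur form.

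\section{Proof of Theorem \ref{thm_split}}

We show that every eigenvalue $a+\ii b$ of $(A+J)/n$ satisfies $|a+\ii b|^{4k}\le a+b^{4k}$, and then sum. The preliminary facts \eqref{eq_schur} are classical, see Fan \cite{Fan} and Brauer and Gentry \cite{BG}, but we include their derivation.

\begin{proof}[Proof of Theorem \ref{thm_split}]
Write $M=(A+J)/n=P+\ii H$. Here $P=J/n$ is positive semidefinite with trace $1$, and $H=-\ii A/n$ is Hermitian with $\Tr[H^2]=n^{-2}\sum_{u,v}A_{uv}^2\le1$. By Schur's theorem, $M$ is triangular in some orthonormal basis $z_1,\dots,z_n$ of $\mathbb C^n$. Its eigenvalues are thus $\lambda_j=a_j+\ii b_j$, where $a_j=z_j^*Pz_j$ and $b_j=z_j^*Hz_j$ are real. For even $p$, Jensen's inequality in an eigenbasis of $H$ gives $b_j^p\le z_j^*H^pz_j$. Hence
\begin{equation}\label{eq_schur}
a_j\ge0,\qquad \sum_j a_j=1,\qquad \sum_j b_j^p\le\Tr[H^p]\quad(p=2,4,\dots).
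\end{equation}

We have $a_j+b_j^2\le1$ for every $j$. This is clear if $b_j=0$. Otherwise $\overline{\lambda_j}$ is another eigenvalue of the real matrix $M$, so $2(a_j+b_j^2)\le\sum_r(a_r+b_r^2)\le2$. Consequently
\[
|\lambda_j|^2=(1-a_j)\,b_j^2+a_j(a_j+b_j^2)\le(1-a_j)\,b_j^2+a_j\cdot1,
\]
and convexity of $t\mapsto t^{2k}$ yields $|\lambda_j|^{4k}\le(1-a_j)b_j^{4k}+a_j\le b_j^{4k}+a_j$. Summing and using \eqref{eq_schur}, we obtain
\[
\Tr[M^{4k}]\le\sum_j|\lambda_j|^{4k}\le1+\Tr[H^{4k}]=1+n^{-4k}\Tr[A^{4k}].\qedhere
\]
\end{proof}

\section{Bounding the entries of the matrix power}

For $x\in\mathbb R^n$ and $s\in[n]$, let $\|x\|_{(s)}$ be the sum of the $s$ largest of the numbers $|x_1|,\dots,|x_n|$.

A \emph{median} of a list $x_1,\dots,x_p$ is a member $c$ of the list such that at least half of the members are $\ge c$ and at least half are $\le c$. Every nonempty list has one, and it satisfies the familiar inequality
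\begin{equation}\label{eq_median}
\sum_{j\le p}|x_j-c|\le\sum_{j\le p}|x_j|.
\end{equation}
Indeed, subtracting $c$ lowers at least half of the absolute values by $|c|$, and raises each of the others by at most $|c|$.

\begin{lemma}\label{lem_median}
Let $A$ be a skew-symmetric $n\times n$ matrix with entries in $[-1,1]$. For all $x\in\mathbb R^n$ and $s\in[n]$,
\[
\|Ax\|_{(s)}\le\sum_{t\in[n]:\ s+t>n}\|x\|_{(t)}.
\]
\end{lemma}

\begin{proof}
Replacing $(A,x)$ by $(QAQ^T,Qx)$, where $Q$ permutes the coordinates and changes some of their signs, preserves the hypothesis and both sides of the inequality. So we may assume that $\|Ax\|_{(s)}=\sum_{p\le s}(Ax)_p$. We are still free to relabel the first $s$ coordinates. Give the label $s$ to a median of $x_1,\dots,x_s$, the label $s-1$ to a median of the remaining $s-1$ numbers, and so on. Then $x_p$ is a median of $x_1,\dots,x_p$ for every $p\le s$.

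By skew-symmetry, $A_{pp}=0$ and $A_{pj}x_j+A_{jp}x_p=A_{pj}(x_j-x_p)$. Pairing the terms with $j<p\le s$ in this way, and then using $|A_{pj}|\le1$ and \eqref{eq_median}, we get
\begin{align*}
\|Ax\|_{(s)}
&=\sum_{p=1}^s\Bigl(\sum_{j\le p}A_{pj}(x_j-x_p)+\sum_{j>s}A_{pj}x_j\Bigr)\\
&\le\sum_{p=1}^s\Bigl(\sum_{j\le p}|x_j|+\sum_{j>s}|x_j|\Bigr)
\le\sum_{p=1}^s\|x\|_{(p+n-s)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_zigzag}]
Let $e_v$ be the $v$-th standard basis vector. Since the entries of $A$ lie in $[-1,1]$, we have $|(A^{m+1})_{uv}|\le\|A^me_v\|_{(n)}$. Applying Lemma \ref{lem_median} $m$ times gives
\[
\|A^me_v\|_{(n)}\le\sum_{t_1\in[n]}\|A^{m-1}e_v\|_{(t_1)}\le\dots\le
\sum_{\text{zigzags }(t_1,\dots,t_m)}\|e_v\|_{(t_m)}=Z_m(n).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

The \emph{signed adjacency matrix} $A$ of a tournament has zero diagonal, and $A_{uv}=1=-A_{vu}$ for each edge $u\to v$. We first record the standard passage from cycles to traces, used also in \cite{FH, GKLV}. Error terms below are for fixed $\ell$ and are uniform over all tournaments.

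\begin{proposition}\label{prop_count}
Let $\ell\ge3$. An $n$-vertex tournament with signed adjacency matrix $A$ has
$\bigl(n^{-\ell}\Tr[(A+J)^\ell]+O(1/n)\bigr)R(n,\ell)$ directed $\ell$-cycles.
\end{proposition}

\begin{proof}
The matrix $W=(A+J)/2$ has entries in $[0,1]$ and agrees with the usual adjacency matrix off the diagonal. In the expansion $\Tr[W^\ell]=\sum W_{v_1v_2}\cdots W_{v_\ell v_1}$, the tuples of distinct vertices count each directed $\ell$-cycle $\ell$ times, and the other tuples contribute $O(n^{\ell-1})$. Now use $R(n,\ell)=(1+O(1/n))\,n^\ell/(\ell2^\ell)$.
\end{proof}

Next we count zigzags. The volume that arises is well known \cite{Sta}. We compute it by the method that Elkies \cite{Elk} used for the closely related polytope of Beukers, Calabi and Kolk \cite{BCK}.

\begin{lemma}\label{lem_volume}
For even $\ell\ge2$, we have $Z_{\ell-1}(n)=(\tau_\ell+o(1))\,n^{\ell-1}$.
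\end{lemma}

\begin{proof}
The ratio $Z_{\ell-1}(n)/n^{\ell-1}$ is a Riemann sum converging to the volume of the polytope $\{y\in[0,1]^{\ell-1}: y_j+y_{j+1}>1\text{ for all }j<\ell-1\}$. This volume equals $\langle 1,V^{\ell-2}1\rangle$, where $V$ is the bounded operator on $L^2[0,1]$ given by $(Vf)(y)=\int_{1-y}^1f(t)\,dt$.

Put $\omega_j=(2j-1)\pi/2$. The functions $\phi_j(y)=\sqrt2\sin(\omega_jy)$, $j\ge1$, form a standard orthonormal Fourier basis of $L^2[0,1]$. As $\cos\omega_j=0$ and $\sin\omega_j=\pm1$, integration gives
\[
\langle1,\phi_j\rangle=\frac{\sqrt2}{\omega_j},\qquad
(V\phi_j)(y)=\frac{\sqrt2\cos(\omega_j-\omega_jy)}{\omega_j}=\pm\frac{\phi_j(y)}{\omega_j}.
\]
Since $\ell$ is even, $\langle 1,V^{\ell-2}1\rangle=\sum_j 2\omega_j^{-2}\cdot\omega_j^{-(\ell-2)}=\tau_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\ell=4k$. By Theorems \ref{thm_split} and \ref{thm_zigzag} and Lemma \ref{lem_volume}, the signed adjacency matrix of any $n$-vertex tournament satisfies
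\[
\Tr[(A+J)^\ell]\le n^\ell+\Tr[A^\ell]\le n^\ell+nZ_{\ell-1}(n)=(1+\tau_\ell+o(1))\,n^\ell.
\]
With Proposition \ref{prop_count}, this is the upper bound.

It remains to prove the matching lower bound for $\Car_n$. Deleting a vertex destroys $O(n^{\ell-1})$ cycles of length $\ell$, so we may assume that $n=2h+1$. The matrix $(A+J)/n$ is then circulant, with eigenbasis $(e^{2\pi\ii rv/n})_{v\in\mathbb Z/n\mathbb Z}$ for $-h\le r\le h$. Its eigenvalues are
\[
\lambda_0=1\qquad\text{and}\qquad
\lambda_r=\frac{2\ii}{n}\sum_{d=1}^h\sin\frac{2\pi rd}{n}\quad(r\ne0).
\]
For fixed odd $r$, we have $\lambda_r\to2\ii\int_0^{1/2}\sin(2\pi ry)\,dy=2\ii/(\pi r)$ as $n\to\infty$. Because $4\mid\ell$, every $\lambda_r^\ell$ is non-negative, so Fatou's lemma gives
\[
\liminf_{n\to\infty}\frac{\Tr[(A+J)^\ell]}{n^\ell}\ge1+\sum_{r\in\mathbb Z\text{ odd}}\Bigl(\frac{2}{\pi r}\Bigr)^\ell=1+\tau_\ell.
\]
Another application of Proposition \ref{prop_count} finishes the proof.
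\end{proof}

We end with two remarks. First, the zigzags explain the constant. Replacing $y_j$ by $1-y_j$ for even $j$ turns the polytope of Lemma \ref{lem_volume} into the region $y_1>y_2<y_3>\cdots$ of the unit cube. Hence
\[
c(4k)=1+\frac{E_{4k-1}}{(4k-1)!},
\]
where $E_m$ counts the alternating permutations of $[m]$. The values $E_3=2$ and $E_7=272$ recover $c(4)=4/3$ and $c(8)=332/315$.

Second, our estimates discard lower-order terms. They do not answer the question of Fang and Huang \cite[Question 4.3]{FH} of whether $\Car_n$ is an exact maximizer for all large odd $n$.

\begin{thebibliography}{99}

\bibitem{Bar} Bartley, PhD thesis, 2018, Conjectures 104 and 106, as quoted in \cite{GKLV}.

\bibitem{BH} L. W. Beineke and F. Harary, The maximum number of strongly connected subtournaments, \emph{Canad. Math. Bull.} 8 (1965), 491--498.

\bibitem{BCK} F. Beukers, E. Calabi and J. A. C. Kolk, Sums of generalized harmonic series and volumes, \emph{Nieuw Arch. Wisk.} (4) 11 (1993), 217--224.

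\bibitem{BG} A. Brauer and I. C. Gentry, On the characteristic roots of tournament matrices, \emph{Bull. Amer. Math. Soc.} 74 (1968), 1133--1135.

\bibitem{CCN} H. Chen, F. C. Clemen and J. A. Noel, On tournament anti-Sidorenko orientations of trees, arXiv:2605.14138.

\bibitem{CL} H. Chen and Y. Lin, Oriented paths with few direction flips are tournament anti-Sidorenko, arXiv:2609.14655.

\bibitem{Col} U. Colombo, Sui circuiti nei grafi completi, \emph{Boll. Un. Mat. Ital.} 19 (1964), 153--170.

\bibitem{Day} A. N. Day, PhD thesis, 2017, Conjectures 40 and 45, as quoted in \cite{GKLV}.

\bibitem{Elk} N. D. Elkies, On the sums $\sum_{k=-\infty}^{\infty}(4k+1)^{-n}$, \emph{Amer. Math. Monthly} 110 (2003), 561--573.

\bibitem{Fan} K. Fan, On a theorem of Weyl concerning eigenvalues of linear transformations II, \emph{Proc. Nat. Acad. Sci. U.S.A.} 36 (1950), 31--35.

\bibitem{FH} Y. Fang and H. Huang, Maximizing directed cycles in tournaments, arXiv:2608.06238.

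\bibitem{GKLV} A. Grzesik, D. Kr\'al', L. M. Lov\'asz and J. Volec, Cycles of a given length in tournaments, \emph{J. Combin. Theory Ser. B} 158 (2023), 117--145.

\bibitem{HMNTW} X. He, N. Mani, J. Nie, N. Tung and F. Wei, New Sidorenko-type inequalities in tournaments, arXiv:2512.11222.

\bibitem{KS} M. G. Kendall and B. Babington Smith, On the method of paired comparisons, \emph{Biometrika} 31 (1940), 324--345.

\bibitem{KM} N. Komarov and J. Mackey, On the number of 5-cycles in a tournament, \emph{J. Graph Theory} 86 (2017), 341--356.

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao, Paths of given length in tournaments, \emph{Comb. Theory} 3 (2023).

\bibitem{Sid} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993), 201--204.

\bibitem{Sta} R. P. Stanley, A survey of alternating permutations, arXiv:0912.4240.

\end{thebibliography}

\end{document}
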